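\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sm}{\setminus}
\newcommand{\MD}{\textsc{$\F$-M-Deletion}}
\newcommand{\TMD}{\textsc{$\F$-TM-Deletion}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title{Hitting minors on bounded treewidth graphs\\ by counting folios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fix a finite collection of graphs $\F$. The \MD{} problem asks for the fewest
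vertices whose removal leaves a given $n$-vertex graph with no minor in $\F$.
Baste, Sau, and Thilikos proved that, if $\F$ contains a planar graph, it can be
solved in time $2^{\Oh(\tw\log\tw)}\cdot n$, where $\tw$ is the treewidth of the
input. They proved the same for topological minors if $\F$ contains a subcubic
planar graph. We give a short proof that uses no representatives, protrusions, or
logic. We show that the plain dynamic programming algorithm on folios already has
this running time, because the number $N(t)$ of folios that can occur on a boundary
of size $t$ satisfies $N(t)\le t^{\Oh(1)}\cdot N(t-1)$. The same algorithm gives
their double-exponential bound for arbitrary $\F$ and their single-exponential bound
on surfaces. Our proof of the last bound uses no embedding, and it applies to all
input graphs that exclude a fixed minor.
\end{abstract}

\section{Introduction}\label{sec:intro}

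Fix a finite collection of graphs $\F$. An instance of \MD{} (resp.\ \TMD) is a
graph $G$ and an integer $k$, and the question is whether removing at most $k$
vertices can destroy every minor (resp.\ topological minor) of $G$ that belongs to
$\F$. Excluding $K_2$ gives \textsc{Vertex Cover}, and excluding $K_3$ gives
\textsc{Feedback Vertex Set}.

Courcelle's theorem~\cite{Cou} shows that both problems are fixed-parameter tractable
with respect to the treewidth $\tw$ of $G$. Baste, Sau, and Thilikos~\cite{BST1}
asked how slowly the dependence on $\tw$ can grow, and proved three upper bounds:
\begin{enumerate}
\item $2^{2^{\Oh(\tw\log\tw)}}$ for every $\F$;
\item $2^{\Oh(\tw\log\tw)}$ if $\F$ contains a planar (resp.\ subcubic planar) graph;
\item $2^{\Oh(\tw)}$ if, moreover, $G$ is planar or has bounded genus.
\end{enumerate}
The last two cannot be improved in general under the Exponential Time
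Hypothesis~\cite{BST3}.

The first bound comes from dynamic programming on \emph{folios}, which list the
partial models present in a graph with a boundary. For the second, which is the
central result of~\cite{BST1}, folios give way to smallest \emph{representatives} of
an equivalence relation. A pumping argument bounds the protrusions of a
representative, and a linear protrusion decomposition~\cite{FLST} then bounds its
size. The representatives are counted, constructed with the topological minor
algorithm of~\cite{GKMW}, and passed to a second dynamic programming algorithm. For
the third bound, this is carried out again for embedded graphs, using sphere-cut and
surface-cut decompositions~\cite{RSTsurf}.

Two later results generalize the second bound. The same authors~\cite{BST4} removed
the hypothesis on $\F$ in the minor version, by adding flat walls and irrelevant
vertices to the tools above. Lokshtanov, Panolan, Saurabh, Xue, and
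Zehavi~\cite[Section~5]{LPSXZ} obtained time $2^{\Oh(\tw\log\tw)}\cdot n^{\Oh(1)}$
for deletion to any class of bounded treewidth that is definable in monadic
second-order logic, by dynamic programming on logical types. We do not reprove these
two generalizations.

\heading{Our results and techniques}
We prove all three bounds, for both problems and within the running times
of~\cite{BST1}, with one algorithm. It is the dynamic programming algorithm on
folios, made to store only the folios that it meets. Its running time is polynomial
in their number and size, so it only remains to count them.

For the second bound, the count takes one paragraph (Lemma~\ref{lem:count}). The
graph left by a partial solution has constant treewidth. If it has $t$ boundary
vertices, we can therefore cut it into a piece with a boundary of constant size and a
piece with at most $t-1$ boundary vertices. The folios of the pieces determine the
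folio of the whole, and so the number of folios satisfies
\[
N(t)\le t^{\Oh(1)}\cdot N(t-1).
\]
The pieces may be arbitrarily large. We never replace a graph by a smaller one, and
this is why representatives and protrusions are not needed.

For the third bound, we use Menger's theorem to find a decomposition in which a path
can be added through each boundary without creating an excluded minor. The path
orders the boundary, as a noose does in a planar graph. It lets us describe a
balanced cut with $\Oh(\sqrt t\log t)$ bits, and the count drops to $2^{\Oh(t)}$.
The argument works for all input graphs that exclude a fixed minor. This extension is
suggested in the conclusions of~\cite{BST1}, and we know of no earlier proof of it.

\heading{Ideas taken from earlier work}
Folios are due to Robertson and Seymour~\cite{RS13}, and their topological version
is used in~\cite{GKMW}. Lemma~\ref{lem:minor} is standard, and
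Lemmas~\ref{lem:sum} and~\ref{lem:dp} are a version of the first algorithm
of~\cite{BST1}; we prove all three in full. Cutting at a lowest node that has many
marked vertices below it is a familiar step in work on
protrusions~\cite{BFLPST,FLST}. Our contribution is to use such cuts to count folios
directly. Lemmas~\ref{lem:split} and~\ref{lem:dec} adapt an argument from the proofs
of the excluded grid theorem by Diestel et al.~\cite{DJGT} and by Leaf and
Seymour~\cite{LS}. Lemma~\ref{lem:count2} combines the usual bidimensionality
argument~\cite{DFHT} with the recursion used to encode graphs with small
separators~\cite{BBK}. Decompositions of minor-free graphs that give
single-exponential algorithms for other problems were obtained from the structure
theorem in~\cite{DFT,RSTminor}.

\heading{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the
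theorems. Section~\ref{sec:folios} introduces folios. The algorithm and the first
bound are in Section~\ref{sec:dp}, and the second bound is in
Section~\ref{sec:count}. Section~\ref{sec:single}, which is needed only for the third
bound, treats inputs that exclude a minor. Section~\ref{sec:concl} has some questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graphs and minors.}
Graphs are finite and simple, and we follow~\cite{Die} for standard notions,
including minors and tree decompositions. We write $[t]=\{1,\dots,t\}$, and $G\sm S$
for $G$ with the vertices of $S$ removed. A graph $J$ is a \emph{topological minor}
of $G$ if a subgraph of $G$ is isomorphic to a subdivision of $J$. The vertices of
this subgraph that correspond to $V(J)$ are its \emph{branch vertices}. Every
topological minor is a minor, and the converse holds when $J$ is \emph{subcubic},
that is, has maximum degree at most three.

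\heading{Graph collections}
Throughout, $\F$ is a finite non-empty collection of non-empty graphs, each with at
most $d$ vertices. A graph is \emph{$\F$-free} if it has no topological minor in
$\F$. The input graph has $n$ vertices and treewidth $\tw$. Inside asymptotic
notation, parameters are taken to be at least $2$, and subscripts show what the
hidden constants depend on.

\heading{Known results}
The first two bounds rely on the following three results only.

\begin{proposition}[Mader~\cite{Mad}]\label{prop:mader}
For every $d$ there is an $\alpha_d$ such that every graph $G$ without $K_d$ as a
topological minor, and hence every $\F$-free graph $G$, has at most
$\alpha_d|V(G)|$ edges.
\end{proposition}

\begin{proposition}[Robertson and Seymour~\cite{RS5}]\label{prop:grid}
For every planar graph $F$, the graphs without $F$ as a minor have bounded treewidth.
\end{proposition}

\begin{proposition}[Bodlaender et al.~\cite{BDDFLP}]\label{prop:td}
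A tree decomposition of width at most $5\tw+4$, with $\Oh(n)$ bags, can be computed
in time $2^{\Oh(\tw)}\cdot n$.
\end{proposition}

\section{Formal statement of the results}\label{sec:results}

\begin{theorem}\label{thm:general}
For every $\F$, both \MD{} and \TMD{} can be solved in time
$2^{2^{\Oh_d(\tw\log\tw)}}\cdot n$.
\end{theorem}

\begin{theorem}\label{thm:main}
If $\F$ contains a planar (resp.\ subcubic planar) graph, then \MD{} (resp.\ \TMD)
can be solved in time $2^{\Oh_d(\tw\log\tw)}\cdot n$.
\end{theorem}

\begin{theorem}\label{thm:single}
Let $H$ be a graph. If $\F$ contains a planar (resp.\ subcubic planar) graph, then
\MD{} (resp.\ \TMD) can be solved on $H$-minor-free graphs in time
$2^{\Oh_{d,H}(\tw)}\cdot n+\Oh(n^3)$.
\end{theorem}

The graphs in $\F$ need not be connected. Graphs of Euler genus at most $g$ exclude
as a minor a clique whose size depends only on $g$, so Theorem~\ref{thm:single}
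implies the theorems of~\cite{BST1} on planar graphs and on surfaces. (Their theorem
for \MD{} on planar graphs also allows $\F$ to have no planar member, but then
nothing has to be deleted.)

It suffices to treat topological minors, by the following lemma.

\begin{lemma}\label{lem:minor}
Let $\F'$ consist of the graphs on at most $2d^2$ vertices that have a minor in $\F$.
A graph $G$ has a minor in $\F$ if and only if it has a topological minor in $\F'$.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. Suppose that $F\in\F$ is a minor of $G$. Take disjoint
trees in $G$, one for each vertex of $F$, and one connecting edge for each edge of
$F$, with the trees minimal. Each tree is a single vertex or has only ends of
connecting edges as leaves. It thus contains fewer than $d$ such ends and fewer than
$d$ other vertices of degree at least three. Suppressing the vertices of degree two
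that are not such ends yields a member of $\F'$.
\end{proof}

From now on we consider only \TMD, replacing $\F$ by $\F'$ and $d$ by $2d^2$ in the
minor version, and we omit the subscripts of $\Oh$. By Proposition~\ref{prop:grid},
in both versions the hypothesis on $\F$ in Theorems~\ref{thm:main}
and~\ref{thm:single} provides an integer $c\ge2$, depending only on $d$, such that
\begin{equation}\label{eq:c}
\text{every $\F$-free graph has treewidth less than $c$.}
\end{equation}
We make no other use of that hypothesis.

\section{Boundaried graphs and their folios}\label{sec:folios}

\noindent\textbf{Boundaried graphs.}
A \emph{boundaried graph} is a pair $\bG=(G,X)$ with $X\subseteq V(G)$. The set $X$
is its \emph{boundary}, and the other vertices are \emph{interior}. We put
$\bG\sm S=(G\sm S,X\sm S)$. We call $(G,X)$ a \emph{sum} of $(G_1,X_1)$ and
$(G_2,X_2)$ if
\[
G=G_1\cup G_2,\qquad V(G_1)\cap V(G_2)=X_1\cap X_2,\qquad X\subseteq X_1\cup X_2 .
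\]
The summands may share edges. The following is immediate.

\begin{observation}\label{obs:interior}
An interior vertex of one summand does not belong to the other summand. It is an
interior vertex of the sum, and has the same neighbors there.
\end{observation}

\heading{Decompositions}
A \emph{decomposition} of a graph $G$ is a rooted tree with a boundaried graph
$\bG_u=(G_u,X_u)$ at each node $u$, such that $G_u=G$ at the root, $X_u=V(G_u)$ at
each leaf, and each non-leaf node has two children and carries a sum of their
boundaried graphs. Its \emph{width} is $\max_u|X_u|$. It is stored by listing the
boundaries and the graphs at the leaves.

A rooted tree decomposition with $m$ bags of size at most $w$ gives, in time
$w^{\Oh(1)}m$, a decomposition of width at most $w$ with fewer than $2m$ nodes. For
each bag $X$, start from the leaf $(G[X],X)$ and add the graphs built for its child
bags one at a time, keeping $X$ as the boundary.

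\heading{Folios}
For graphs $J$ and $G$ whose vertex sets contain $X$, write $J\preceq_X G$ if there
is an isomorphism from a subdivision of $J$ to a subgraph of $G$ that fixes every
vertex of $X$. This relation is transitive, and it is preserved when $X$ is replaced
by a subset. Define
\[
\folio(G,X)=\{J \mid J\preceq_X G \text{ and } |V(J)\sm X|\le d\},
\]
where the graphs $J$ are taken up to renaming the vertices outside $X$. There are
finitely many folios on a given boundary. A graph $G$ is $\F$-free exactly when
$\folio(G,\emptyset)$ contains no member of $\F$.

\begin{lemma}\label{lem:sum}
If $(G,X)$ is a sum of $(G_1,X_1)$ and $(G_2,X_2)$, then
\[
\folio(G,X)=\bigcup\big\{\folio(J_1\cup J_2,X)\ \big|\
J_1\in\folio(G_1,X_1),\ J_2\in\folio(G_2,X_2)\big\},
\]
where the vertices of $J_1\sm X_1$ and $J_2\sm X_2$ are given distinct new names. In
particular, the three boundaries and the folios of the summands determine the folio
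of the sum.
\end{lemma}

\begin{proof}
Put $W=X_1\cup X_2$. Let $J_i\preceq_{X_i}G_i$ for $i=1,2$. The two subdivisions meet
only in vertices of $X_1\cap X_2$, which are branch vertices of both. Keeping just
one of the two paths for each edge common to $J_1$ and $J_2$, we get
$J_1\cup J_2\preceq_W G$. Transitivity gives the inclusion $\supseteq$.

Conversely, let $J\in\folio(G,X)$ be witnessed by a subgraph $D$ of $G$, with set of
branch vertices $B\supseteq X$. Add the missing vertices of $W$ to $D$ as isolated
vertices, and suppress all vertices outside $B\cup W$. The result $J'$ is a
subdivision of $J$ together with isolated vertices, so $J\in\folio(J',X)$. Each edge
of $J'$ stands for a path of $D$ with no inner vertex in $W$, and such a path lies in
$G_1$ or in $G_2$. Let $J_i$ consist of the vertices of $J'$ that lie in $G_i$ and
the edges whose paths lie in $G_i$. Then $J'=J_1\cup J_2$ and
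$J_i\preceq_{X_i}G_i$. By Observation~\ref{obs:interior},
$V(J_i)\sm X_i\subseteq B\sm X$, so $J_i\in\folio(G_i,X_i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:dp}

Consider a decomposition of $G$. A \emph{partial solution} at a node $u$ is a set
$S\subseteq V(G_u)$ such that $G_u\sm S$ is $\F$-free. Its \emph{state} is the pair
$(S\cap X_u,\ \folio(\bG_u\sm S))$. The next lemma describes the algorithm behind all
three theorems.

\begin{lemma}\label{lem:dp}
Given a decomposition of $G$ of width at most $w$ with $m$ nodes, \TMD{} can be
solved in time $2^{\Oh(w)}\cdot q^{\Oh(1)}\cdot m$. Here $q$, which need not be
known, bounds both the number of states of partial solutions at any one node and the
number of members of the folio in any such state.
\end{lemma}

\begin{proof}
From the leaves up, we list at each node the states of its partial solutions, each
with the least size of a partial solution in that state. The optimum is the least
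value at the root. Members of folios are compared by trying the at most $d!$
renamings. Note that the folio of a boundaried graph with $\Oh(w)$ vertices and edges
can be found by brute force in time $2^{\Oh(w)}$, by trying every subgraph and every
set of branch vertices.

At a leaf $u$ we try every $S\subseteq X_u$. If $G_u\sm S$ has more than $\alpha_dw$
edges, then it is not $\F$-free, by Proposition~\ref{prop:mader}. Otherwise we use
brute force.

Now let $\bG_u$ be a sum of its children $\bG_1=(G_1,X_1)$ and $\bG_2=(G_2,X_2)$.
Every partial solution at $u$ is a union $S=S_1\cup S_2$ of partial solutions at the
children that agree on $X_1\cap X_2$. For any such union,
\[
|S|=|S_1|+|S_2|-|S_1\cap X_1\cap X_2|,
\]
and both $\bG_u\sm S$ and $(G_u\sm S,\emptyset)$ are sums of $\bG_1\sm S_1$ and
$\bG_2\sm S_2$. By Lemma~\ref{lem:sum}, the states of $S_1$ and $S_2$ therefore
determine whether $S$ is a partial solution and, if so, its state. We go through the
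at most $q^2$ pairs of listed states that agree on $X_1\cap X_2$, discard those that
do not give a partial solution, and keep the least size for each resulting state.
For each pair, Lemma~\ref{lem:sum} asks for the folios of at most $q^2$ graphs
$J_1\cup J_2$. Since $J_1$ and $J_2$ are $\F$-free, these graphs have $\Oh(w)$
vertices and edges, and brute force applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Proposition~\ref{prop:td} gives a decomposition of width $w=\Oh(\tw)$ with $\Oh(n)$
nodes. A member of the folio in a state has at most $w+d$ vertices and, being
$\F$-free, has $\Oh(w)$ edges. On a given boundary there are at most
\begin{equation}\label{eq:p}
p=2^{\Oh(w\log w)}
\end{equation}
such graphs. Apply Lemma~\ref{lem:dp} with $q=2^w\cdot2^p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:count}

Let $N(t)$ be the largest number of different folios that graphs of treewidth less
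than $c$ can have on one boundary of size at most $t$.

\begin{lemma}\label{lem:count}
$N(t)=2^{\Oh(t\log t)}$.
\end{lemma}

\begin{proof}
Let $t>3c$, and consider $(G,X)$ with $X=[t]$ and $\tw(G)<c$. In a decomposition of
$G$ of width at most $c$, take a lowest node $u$ such that $Y=X\cap V(G_u)$ has more
than $c$ elements. This node is not a leaf, and each of its two children contains at
most $c$ vertices of $X$, so $|Y|\le2c$. Put $Z=X_u$ and $I=V(G_u)\sm Z$. By
Observation~\ref{obs:interior}, every edge of $G$ with an end in $I$ lies in $G_u$.
Hence $(G,X)$ is a sum of
\[
(G_u,\ Y\cup Z)\qquad\text{and}\qquad(G\sm I,\ (X\sm Y)\cup Z).
\]
Both graphs have treewidth less than $c$. The first boundary has size at most $3c$,
and the second has size at most $t-1$, because $|Z|\le c<|Y|$. Renaming vertices
outside $X$ does not change $\folio(G,X)$, so we may assume that $Z\subseteq[t+c]$.
There are then at most $(2t)^{3c}$ choices for $(Y,Z)$, and Lemma~\ref{lem:sum} gives
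\[
N(t)\le(2t)^{3c}\cdot N(3c)\cdot N(t-1).
\]
As $N(3c)$ is a constant, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:general} unchanged. By~\eqref{eq:c}, each node
has at most $2^wN(w)$ states, and by~\eqref{eq:p} each of their folios has at most
$p$ members. By Lemma~\ref{lem:count}, we can apply Lemma~\ref{lem:dp} with
$q=2^{\Oh(w\log w)}$.
\end{proof}

\section{Single-exponential algorithm for graphs excluding a minor}\label{sec:single}

In this section we fix $H$ and prove Theorem~\ref{thm:single}. A \emph{separation} of
$G$ is a pair $(A_1,A_2)$ of vertex sets with $G=G[A_1]\cup G[A_2]$, and its
\emph{order} is $|A_1\cap A_2|$. Besides Menger's theorem, we use two known results.

\begin{proposition}[{see \cite[Lemma 7.20]{CFK}}]\label{prop:sep}
If $\tw(G)<k$ and $X\subseteq V(G)$, then $G$ has a separation $(B_1,B_2)$ of order
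at most $k$ with $|X\sm B_i|\le\frac23|X|$ for $i=1,2$.
\end{proposition}

\begin{proposition}[Demaine and Hajiaghayi~\cite{DH}]\label{prop:linear}
There is an integer $\beta_H$ such that, for every $r\ge1$, every $H$-minor-free graph
of treewidth at least $\beta_Hr$ has the $(r\times r)$-grid as a minor.
\end{proposition}

To obtain only the results of~\cite{BST1}, one can read ``planar'' or ``of Euler
genus at most $g$'' for ``$H$-minor-free'' throughout this section. The earlier and
easier cases of Proposition~\ref{prop:linear} in~\cite{RST,DFHT} then suffice.

\heading{Threads}
A \emph{thread} of $(G,X)$ is a path $P$ with vertex set $X$ such that $G\cup P$ is
$H$-minor-free. The edges of $P$ need not belong to $G$, and $P$ is empty if $X$ is.
To \emph{skip} vertices of a path is to pass to the path on the remaining vertices,
in the same order. This can be done by contractions and deletions within the path,
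which gives the following.

\begin{observation}\label{obs:skip}
Skipping the vertices of $S$ turns a thread of $\bG$ into a thread of $\bG\sm S$.
\end{observation}

Threads also survive minimum cuts.

\begin{lemma}\label{lem:split}
Let $P$ be a thread of $(G,X)$ and let $(Y_1,Y_2)$ be a partition of $X$. Let
$(A_1,A_2)$ be a separation of $G$ of least order with $Y_1\subseteq A_1$ and
$Y_2\subseteq A_2$, and put $Z=A_1\cap A_2$. Then $(G,X)$ is a sum of the boundaried
graphs $\bG_i=(G[A_i],Y_i\cup Z)$, $i=1,2$, and each $\bG_i$ has a thread that visits
$Y_i$ in the same order as $P$.
\end{lemma}

\begin{proof}
The first claim is clear, and by symmetry we prove the second for $i=1$. By Menger's
theorem, $G$ has $|Z|$ disjoint paths from $Y_1$ to $Y_2$ with no inner vertex in
$X$. Each contains exactly one vertex of $Z$. For $z\in Z\sm X$, let $Q_z$ be the
part from $z$ to $Y_2$ of the path through $z$. It meets $A_1$ only in $z$, and $X$
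only in its last vertex. In the subgraph $G[A_1]\cup P\cup\bigcup_zQ_z$ of $G\cup P$,
contract each $Q_z$ onto $z$. This leaves $G[A_1]$ intact, and turns $P$ into a path
that contains $Y_1\cup Z$ and has all its other vertices outside $A_1$. Skip those
other vertices.
\end{proof}

\begin{lemma}\label{lem:dec}
Given an $H$-minor-free graph $G$ and an integer $k>\tw(G)$, one can compute in time
$2^{\Oh(k)}\cdot n^2$ a decomposition of $G$ of width at most $6k+1$, with $\Oh(kn)$
nodes, in which every $\bG_u$ has a thread.
\end{lemma}

\begin{proof}
We work down from the root $(G,\emptyset)$. Suppose that the current node carries
$(G',X)$ with thread $P$ and $|X|\le6k+1$. If $X=V(G')$, it is a leaf. Otherwise we
take the first of the following steps that applies.
\begin{enumerate}
\item[(a)] If $|X|=6k+1$, the children are the summands given by
Lemma~\ref{lem:split}, for a partition of $X$ that makes both boundaries smaller than
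$X$. Such a partition exists. Indeed, apply Proposition~\ref{prop:sep} to $G'$ and
$X$, and put $Y_1=X\cap B_1$ and $Y_2=X\sm B_1$. Then $|Z|\le k$ and
$|Y_i\cup Z|\le\frac23|X|+2k<|X|$.
\item[(b)] If an end of $P$ has a neighbor $v\notin X$ in $G'$, the children are the
leaf $(G'[X],X)$ and $(G',X\cup\{v\})$. Extending $P$ by this edge of $G'$ gives a
thread of the second child. If $X=\emptyset$, we do the same with any vertex $v$ of
$G'$.
\item[(c)] Otherwise, an end $x$ of $P$ has all its neighbors in $X$. The children
are the leaf $(G'[X],X)$ and $(G',X)\sm\{x\}$, which has a thread by
Observation~\ref{obs:skip}.
\end{enumerate}
The leaves created in (b) and (c) have the thread $P$.

By Observation~\ref{obs:interior}, the nodes at which a given vertex $v$ is interior
form a path down from the root, and using $v$ in step (b) ends this path. So (b)
occurs at most $n$ times. Each step (a) directly follows a step (b), and at most $6k$
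steps (c) occur in a row. Hence there are $\Oh(kn)$ nodes. Each step takes time
$2^{\Oh(k)}\cdot n$: in (a), we try all partitions of $X$ and find the separation and
the paths by a maximum flow computation.
\end{proof}

We now repeat the count of Lemma~\ref{lem:count} in the presence of a thread. Let
$\mathcal{G}_t$ be the class of boundaried graphs $(G,[t])$ with $\tw(G)<c$ that have
the path $1,2,\dots,t$ as a thread, and let $M(t)$ be the number of their different
folios.

\begin{lemma}\label{lem:count2}
$M(t)=2^{\Oh(t)}$, and each of these folios has at most $M(t)$ members.
\end{lemma}

\begin{proof}
Let $(G,X)\in\mathcal{G}_t$, let $P$ be the path $1,2,\dots,t$, and put
$\ell=\lfloor\sqrt t\rfloor+1$. The $(c\ell\times c\ell)$-grid contains $\ell^2>t$
disjoint $(c\times c)$-grids, each of treewidth $c$. If it were a minor of $G\cup P$,
the model of one of the small grids would avoid $X$ and so lie in $G$, contradicting
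$\tw(G)<c$. By Proposition~\ref{prop:linear}, $\tw(G\cup P)<k$, where
$k=\beta_Hc\ell=\Oh(\sqrt t)$.

Apply Proposition~\ref{prop:sep} to $G\cup P$ and $X$, and put $Y_1=X\cap B_1$ and
$Y_2=X\sm B_1$. Every edge of $P$ between $Y_1$ and $Y_2$ has an end in
$B_1\cap B_2$. So there are at most $2k$ such edges, and only $t^{\Oh(k)}$ partitions
$(Y_1,Y_2)$ can arise. Lemma~\ref{lem:split} expresses $(G,X)$ as a sum of two graphs
of treewidth less than $c$, with threads $P_1$ and $P_2$ and with $|Z|\le k$. Their
boundary sizes $t_i=|Y_i\cup Z|$ satisfy
\begin{equation}\label{eq:sizes}
t_1,t_2\le\tfrac23t+2k\qquad\text{and}\qquad t\le t_1+t_2\le t+2k .
\end{equation}
We may assume that $Z\subseteq[t+k]$. The pair $(P_1,P_2)$ is determined by the
partition, the set $Z$, and the positions of the vertices of $Z$ on the two paths. It
therefore has $t^{\Oh(k)}$ possible values. By Lemma~\ref{lem:sum}, there is a
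constant $b$ such that, for $t\ge2$,
\begin{equation}\label{eq:rec}
M(t)\le2^{b\sqrt t\log t}\cdot\max M(t_1)M(t_2),
\end{equation}
where the maximum is over the pairs that satisfy~\eqref{eq:sizes}.

To solve this recurrence, put $\varphi(t)=t-t^{2/3}$. For $t$ above some constant
$t_0$, \eqref{eq:sizes} gives $2\le t_i\le\frac34t$. Thus
$t_1^{2/3}+t_2^{2/3}\ge(t_1+t_2)/(\frac34t)^{1/3}\ge1.1\,t^{2/3}$ and, if $t_0$ is
large enough,
\[
\varphi(t_1)+\varphi(t_2)\le\varphi(t)+2k-0.1\,t^{2/3}\le\varphi(t)-b\sqrt t\log t .
\]
Choose $a\ge1$ such that $M(t)\le2^{a\varphi(t)}$ for $2\le t\le t_0$.
By~\eqref{eq:rec} and induction, this inequality holds for all $t\ge2$.

Finally, let $J\in\folio(G,X)$. Then $(J,X)\in\mathcal{G}_t$, since $J$ is a minor of
$G$ and $J\cup P$ is a minor of $G\cup P$. Moreover, $J$ can be recovered from
$\folio(J,X)$ as its unique member with the largest total number of vertices and
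edges. So there are at most $M(t)$ such graphs $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Use Proposition~\ref{prop:td} to find $k$ with $\tw<k\le5\tw+5$, and compute the
decomposition of Lemma~\ref{lem:dec}. Fix a node $u$ and a set $L\subseteq X_u$. As
$S$ ranges over the partial solutions at $u$ with $S\cap X_u=L$, the graphs
$\bG_u\sm S$ have treewidth less than $c$ by~\eqref{eq:c}, and they have a common
thread by Observation~\ref{obs:skip}. By Lemma~\ref{lem:count2}, we can therefore
apply Lemma~\ref{lem:dp} with $q=2^{\Oh(k)}$. The total time is
$2^{\Oh(\tw)}\cdot n^2$. This is within the stated bound, because
$xn^2\le x^2n+n^3$ for all $x\ge0$.
\end{proof}

\section{Conclusions and further research}\label{sec:concl}

The three bounds of~\cite{BST1} are three estimates for the tables of one algorithm.
Lemma~\ref{lem:count} uses little about folios: they respect renaming, they are
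finitely many on each boundary, and they compose under sums. The same count holds for
any invariant of boundaried graphs with these properties.

We leave two questions. First, can the decomposition of Lemma~\ref{lem:dec} be found
in time $2^{\Oh(k)}\cdot n$? This would make Theorem~\ref{thm:single} linear in $n$.
Second, is there a comparably direct count that gives the theorem of~\cite{BST4} for
collections with no planar member? In that case~\eqref{eq:c} fails, and the small cut
used in Lemma~\ref{lem:count} need not exist.

\end{document}
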